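# Intrinsic width and local height distribution of ballistic deposition in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations in 2+1, 3+1 and 4+1 dimensions indicate that the squared intrinsic width of ballistic deposition is close to the variance of the height increments. We prove an asymptotic form of this relation and identify both quantities with $v^2$, where $v$ is the growth velocity. In every dimension, the squared width splits exactly into a contribution of the next-arrival surface and an explicit term. For large substrate dimension $d$, in the long-time average and in every moment, the local profile is a flat level minus $v$ times independent exponential variables. Hence the explicit term, the squared local width and the variance of the increments all equal $v^2[1+O(d^{-1/18})]$. The global width also has a long initial plateau at $v$, with skewness tending to $-2$ and kurtosis to $6$.

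## I. Introduction

Interfaces in the Kardar-Parisi-Zhang (KPZ) class [1] are expected to have a width $w$ that grows as $t^\beta$ and obeys Family-Vicsek scaling [2]. In models with deep, narrow valleys, this growth is masked by an additive constant, the squared intrinsic width [3]:
$$w^2(t)\simeq g\,t^{2\beta}+w_i^2 .$$
The same constant is expected in the width measured over small windows.

Ballistic deposition (BD) is the standard example. Alves, Oliveira and Ferreira [4] proposed from simulations in 2+1 dimensions that
$$w_i^2\approx\langle(\delta h)^2\rangle_c, \tag{1}$$
where $\delta h$ is the height increment in one deposition. Alves and Ferreira [5] confirmed Eq. (1) numerically in 3+1 and 4+1 dimensions. Subtracting this constant gave them KPZ exponents, and thus evidence against an upper critical dimension equal to four.

Rigorous results are fewer. Seppäläinen [6] proved a law of large numbers. Penrose [7] introduced the next-arrival surface and a duality containing an exponential delay. Chatterjee [8] constructed a stationary state from a time-averaged first-moment bound on gradients, and Sudijono [9] proved $w^2=O(t)$. On the complete graph, Marcos *et al.* [10] computed the roughness by approximating each height by the maximum at that site's last deposition. To our knowledge, on $\mathbb Z^d$ there has been no derivation of Eq. (1), nor a long-time bound on its right-hand side in any dimension.

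Here we isolate, in every dimension, the part of $w^2$ caused by the time each column has waited since its last deposition (Theorem 1). We then determine the long-time local profile for large $d$ (Theorem 2). This gives Eq. (1) for that part and for the local width, with a relative error that vanishes as a power of $d$. The main difficulty is to control rare large increments at arbitrarily late times, without assuming curvature of the limit shape or KPZ scaling.

Section II contains the model and the tools. The results are stated and proved in Sec. III, and Sec. IV summarizes their scope.

## II. Model and methods

### A. The next-arrival surface

Each site of $\mathbb Z^d$ carries an independent rate-one Poisson clock on the time axis $\mathbb R$. Start from $h(x,0)=0$ and define the next-arrival height
$$H(x,t)=\max\{h(x,t)+1,\ h(x\pm e_1,t),\dots,h(x\pm e_d,t)\}.$$
When $x$ rings at time $t>0$, its height becomes $H(x,t^-)$. The increment is therefore $\delta h=H-h$.

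Let $A_x(t)$ be the time since the last ring at $x$. At fixed $t$, these ages are independent exponential variables of mean one. With $H=0$ at negative times,
$$h(x,t)=H\big(x,(t-A_x(t))^-\big). \tag{2}$$

A ring at $x$ raises $H(x)$ by one. At each neighbor $x'$, it replaces $H(x')$ by its maximum with the old $H(x)$. This gives a path representation [7,9].

A *chain* of duration $s$ from $(x,t)$ runs backward in time through a sequence of rings in $(t-s,t]$. Each step in space belongs to $\{0,\pm e_i\}$, and rings may be ignored. Its *outcome* is $(W,X)$, where $W$ is the number of zero steps and $X$ is the displacement. The empty chain has outcome $(0,0)$. Induction on the rings gives
$$H(x,t)=\max_{\text{chains}}\,[\,W+H(x+X,t-s)\,],\qquad 0\le s\le t. \tag{3}$$

Put $u(t)=\mathbb EH(0,t)$. By Eq. (3), $u-1$ is superadditive. Thus $v=\lim u(t)/t$ exists and $u(t)\le1+vt$.

Except in Theorem 1 and Eq. (18), $d$ is large. We write $L=\ln d$ and $\epsilon=L^{-4}$, and $C$ denotes absolute constants.

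### B. A mean-field norm

For $\theta\ge0$ and $b\in\mathbb R^d$, put $q_0=e^\theta$, $q_{\pm e_i}=e^{\pm b_i}$ and $Q=\sum_aq_a$. The mean number of chains of duration $s$ with $n$ prescribed steps is $s^n/n!$. Hence
$$\mathbb E\sum_{\text{chains}}e^{\theta W+b\cdot X}=e^{sQ}. \tag{4}$$
For $y=(k,z)$ with $k\ge0$, define the sublinear function
$$\mu(y)=\sup_{\theta,b}\frac{\theta k+b\cdot z}{Q}.$$

Call $(\theta,b)$ *critical* if $\sum_aq_a\ln q_a=Q$. Each ray contains exactly one critical pair, which minimizes $Q(\lambda\theta,\lambda b)/\lambda$ along the ray. The supremum is therefore attained at a critical pair. For such pairs, Jensen's inequality gives $2d\le Q\le e(2d+1)$, and so $|\ln q_a|\le2L$.

The condition $\mu(\kappa,\xi)\le1$ is equivalent to
$$\Phi(\kappa,\xi):=\sup_{\theta,b}(\theta\kappa+b\cdot\xi-Q)=\varphi(\kappa)+\sum_iJ(\xi_i)-2d\le0 .$$
Here $\varphi(\kappa)=\kappa\ln\kappa-\kappa$ for $\kappa\ge1$, and $\varphi=-1$ for $\kappa\le1$. The function $J$ is even and convex, with $J(0)=0$ and $J'(\xi)=\operatorname{arsinh}(\xi/2)$. In particular $J(4\xi)\le16J(\xi)$.

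Let $v_*\sim2d/L$ solve $\varphi(v_*)=2d$. Then $\mu(k,z)\ge\mu(k,0)=k/v_*$. Equation (4) at the critical pair $(\ln v_*,0)$ gives
$$\mathbb P[H(0,t)>1+v_*t+\lambda]\le e^{-\lambda},\qquad v\le v_*. \tag{5}$$

**Lemma 1.** *At most $e^{Cd\ln(2+r)}$ integer points satisfy $\mu\le r$. If $\lambda\ge C\ln(2+s)$, the probability that some chain of duration $s$ from a given point has $\mu(W,X)\ge s+\lambda$ is at most $e^{-d\lambda}$.*

*Proof.* Taking $\theta=1$ and $b_i=\operatorname{sgn}z_i$ gives $k+|z|_1\le4d\mu(y)$, which implies the count. By Eq. (4), an outcome with $\mu(y)\ge s$ occurs with probability at most $e^{-2d(\mu(y)-s)}$. Sum over unit shells of $\mu$. ∎

**Lemma 2.** *Let $\epsilon\le\gamma\le1/2$. If $y=(k,z)$ and $y'=(k',z')$ satisfy $\mu(y),\mu(y')\le(1+\gamma)r$ and $\mu(y+y')\ge2(1-\gamma)r$, then $|k-k'|\le C\sqrt{\gamma L}\,v_*r$.*

*Proof.* Divide both points by $(1+\gamma)r$, and call their first coordinates $\kappa,\kappa'\le v_*$. Both points have $\Phi\le0$. Their midpoint has $\mu\ge1-2\gamma$, so testing with its optimal critical pair gives $\Phi\ge-C\gamma d$.

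We may assume $|\kappa-\kappa'|\ge2$. Then $\varphi''\ge1/v_*$ on the upper half of the interval between $\kappa$ and $\kappa'$. By convexity, the midpoint has $\Phi\le-(\kappa-\kappa')^2/(16v_*)$. Compare the two bounds and use $d\le Lv_*$. ∎

### C. Passage times

For integer $y=(k,z)$, let $\mathcal T(y)$ be the least duration for which a chain from a given point has $W\ge k$ and $X=z$. Put $\tau(y)=\mathbb E\mathcal T(y)$. By the strong Markov property, $\tau$ is subadditive. It is also invariant under signed permutations of $z$.

The next argument is due to Aldous [11] and was adapted to BD in Ref. [9].

**Lemma 3.** *Both $\mathbb P[\mathcal T\ge s]$ for $s\ge\tau$ and $\mathbb P[\mathcal T\le s]$ for $s\le\tau$ are at most $\exp[-(s-\tau)^2/(2\max(s,\tau))]$.*

*Proof.* The best weights at all endpoints form an increasing, order-preserving Markov process in the duration. Let $\psi$ be the mean remaining time to reach the target, and let $D_x$ be its decrease when $x$ rings. Waiting for the next ring at $x$ shows that $0\le D_x\le1$. Before $\mathcal T$, the first-step equation gives $\sum_xD_x=1$.

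By convexity, $\sum_x(e^{\lambda D_x}-1)\le e^\lambda-1$ for all real $\lambda$. Thus $\exp[-\lambda\psi-(e^\lambda-1)s]$, stopped at $\mathcal T$, is a supermartingale. It follows that $\mathbb Ee^{-\alpha\mathcal T}\le(1+\alpha)^{-\tau}$ for $\alpha>-1$. Chernoff's bound completes the proof. ∎

To construct good chains we embed a branching process in the lattice. A *walker* is a chain with a set of frozen coordinates. From its position $x$, it watches the sites $x\pm e_i$ for every free coordinate $i$. When one of them rings, the walker splits: one offspring steps there, the other stays, and both freeze $i$. Any two walkers differ in the coordinate frozen when their lines separated. They therefore use disjoint clocks and evolve independently.

A *fan* of depth $n\le d/4$ starts with at most $d/4$ coordinates excluded and halts each line after $n$ splits. It produces $2^n$ walkers at distinct sites. Every waiting time has rate at least $d$, so the completion time $S$ satisfies
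$$\mathbb P[S>s]\le4^ne^{-ds/2}. \tag{6}$$

The next lemma uses the usual change of measure for branching random walks [12]. Related constructions are known in high-dimensional first-passage percolation [13].

**Lemma 4.** *Let $L^5\le m\le d^{1/4}$, $s_m=m/d$ and $\epsilon_m=C_0L^2/\sqrt m$, with $C_0$ a large constant. For each critical pair, with probability at least $1-\epsilon_m$, some chain of duration $s_m$ with at most $Cm$ steps satisfies*
$$\theta W+b\cdot X\ge(1-\epsilon_m)Qs_m .$$
*If $b=0$, we may also require $X\in\{0,\pm1\}^d$ and $|X|_1\ge m$, and forbid one given coordinate.*

*Proof.* Call the direction $0$, and the directions $\pm e_i$ with $|b_i|>L/2$, *fast*. There are at most $C\sqrt d$ of them. Fast coordinates are not used for splitting. Instead, a walker simply steps whenever the clock in a fast direction rings. Distinct walkers still use disjoint clocks.

Start from one walker with at most $m$ frozen coordinates, and run for a time $s\in[0.9s_m,s_m]$. Let $\Sigma(\sigma)=\theta W+b\cdot X$ along a walker's history up to time $\sigma$.

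Define a law $\mathbb P^*$ on histories as follows. Each fast step $a$ occurs at rate $q_a$. In each free direction $a$, "split and step" occurs at rate $q_a$, and "split and stay" at rate one. Comparing the densities of histories gives
$$\mathbb E\sum_{\text{walkers}}f\,e^{\Sigma(s)-\int_0^s\rho}=\mathbb E^*f,\qquad \rho=\sum_{\rm fast}(q_a-1)+\sum_{\rm free}q_a\le Q. \tag{7}$$

Call a history *good* if it has at most $Cm$ events and $|\Sigma(\sigma)-Q\sigma|\le\Delta:=CL\sqrt m$ throughout. If $b=0$, also require at least $m$ lateral steps at the end.

Frozen directions have $q_a\le\sqrt d$. So, with at most $Cm$ events, $\int_0^s(Q-\rho)\le Cm^2/\sqrt d\le C$. By criticality, the integrated drift of $\Sigma$ under $\mathbb P^*$ is then $Q\sigma+O(L)$. Its martingale part has variance at most $CL^2m$. For $b=0$, lateral steps occur at rate $(2-o(1))d$. Doob's and Chebyshev's inequalities therefore give $\mathbb P^*(\text{good})\ge1/2$.

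Let $N$ count the good walkers at time $s$. Equation (7) gives three bounds:

- $\mathbb EN\ge\frac12e^{-\Delta-C}$.
- At any time, the mean number of walkers that are good so far is at most $e^\Delta$.
- Each such walker has on average at most $e^{2\Delta}$ good descendants.

Counting pairs by the split at which they separate gives $\mathbb EN(N-1)\le4me^{5\Delta}$. The Cauchy-Schwarz inequality then yields $\mathbb P[N>0]\ge e^{-8\Delta}$.

Now begin with a fan of depth $n=\lceil13\Delta\rceil$. By Eq. (6), it is complete at time $6n/d$ except with probability $e^{-n}$. Run the construction for the remaining time from each of its $2^n\ge e^{9\Delta}$ walkers. All fail with probability at most $\exp(-e^\Delta)$. The total deficit from $Qs_m$ is at most $CnL\le CL^2\sqrt m$, while $Qs_m\ge2m$.

For $b=0$, all lateral steps use distinct coordinates, and the forbidden coordinate can be frozen at the start. ∎

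**Lemma 5.** *If $r\ge L^{28}$ and $\mu(y)\le r$, then $\tau(y)\le(1+\epsilon)r$.*

*Proof.* We first establish the crude bound
$$\tau(k,z)\le CL^2(k+|z|_1)/d+CL. \tag{8}$$

A chain that always takes the first available step toward $z$ reduces the remaining coordinates independently, each at rate one. Hence
$$\mathbb P[\mathcal T(0,z)>s]\le d\,2^{|z|_\infty}e^{-s/2}. \tag{9}$$

Next fix a step $a$, and build a fan of depth $n=\lceil\log_2d\rceil$ that avoids its coordinate, if any. Wait until one of the walkers can take step $a$. This block has mean duration at most $CL/d$. Its displacement satisfies $\mathbb EX=a$ and $|X|_2^2\le B:=n+1$.

Use $k$ such blocks with $a=0$. The remaining displacement $z'$ has $|z'|_1\le|z|_1+kn$. While $|z'|_\infty\ge B$, use a block directed along the largest coordinate of $z'$. By Taylor's formula, the potential
$$\sum_i\Big(\sqrt{z_i'^2+B^2}-B\Big)\le|z'|_1$$
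decreases in mean by at least $1/\sqrt2-1/2>1/5$ per block. The mean number of these blocks is therefore at most $5(|z|_1+kn)$. Finishing with Eq. (9) proves Eq. (8).

Now take $m=L^{13}$. Consider randomized choices of a chain of duration $s_m$ with at most $Cm$ steps. The points $(\kappa,\mathbb EX)$ with $\kappa\le\mathbb EW$ form a closed convex set. By Lemma 4, its support function at each critical pair is at least $(1-2\epsilon_m)Qs_m$. By separation, it contains every point with $\mu\le(1-2\epsilon_m)s_m$.

In particular it contains $y/N$, where $N=\lceil r/((1-2\epsilon_m)s_m)\rceil$. Repeat the corresponding choice independently $N$ times. The mean $\ell_1$ shortfall from $y$ is at most $Cm\sqrt{dN}\le Cd\sqrt{rm}$. Equation (8) then gives
$$\tau(y)\le Ns_m+CL^2\sqrt{rm}+CL\le(1+\epsilon)r. \qquad∎$$

**Lemma 6.** *Fix $x$ and $t\ge R\ge L^{29}$. Except with probability $e^{-R^{1/3}/2}$,*
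$$H(x,t)\ge k+H(x+z,t-R)$$
*holds simultaneously for all integer $(k,z)$ with $\tau(k,z)\le R-R^{2/3}$. These include all points with $\mu\le(1-2\epsilon)R$.*

*Proof.* The set of such points is finite by Lemma 1. Choose one that maximizes the right-hand side. This choice is independent of the rings in $(t-R,t]$, so Lemma 3 applies to that single target. The last statement follows from Lemma 5. ∎

## III. Results and discussion

### A. Intrinsic width

Let $w^2(t)$ and $w_H^2(t)$ be the variances of $h(0,t)$ and $H(0,t)$. Let $A$ be an independent exponential variable of mean one.

**Theorem 1.** *In every dimension $d\ge1$,*
$$w^2(t)=\mathbb E\,w_H^2(t-A)+I(t),\qquad I(t)=\int_0^te^{-(t-s)}\langle\delta h(s)\rangle^2\,ds. \tag{10}$$
*Moreover, $\liminf_{T\to\infty}T^{-1}\int_0^TI\,dt\ge v^2$. If the mean growth rate $\langle\delta h(t)\rangle$ converges, then $I(t)\to v^2$.*

*Proof.* The rings before time $t-A_0$ are a fresh Poisson process given $A_0$. By Eq. (2), $h(0,t)$ thus has the law of $H(0,t-A)$, as in Penrose's duality [7]. Conditioning on $A$ gives the decomposition with $I=\operatorname{Var}u(t-A)$.

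Put $\bar h=\mathbb Eu(t-A)$, the mean height. Then $\bar h'=u-\bar h=\langle\delta h\rangle$ and $(I+\bar h^2)'=u^2-I-\bar h^2$. Hence $I'=-I+\langle\delta h\rangle^2$ with $I(0)=0$, which gives Eq. (10). The remaining claims follow from $\bar h(t)/t\to v$ and the Cauchy-Schwarz inequality. ∎

The velocities measured in Ref. [5] give $v^2=20.23$ for $d=3$ and $31.43$ for $d=4$. The squared intrinsic widths reported there are $21.1(1)$ and $32.6(1)$. So $v^2$ accounts for about 96% of each.

To state the main result, define the long-time seminorm
$$\|Y\|_p=\limsup_{T\to\infty}\Big(\frac1T\int_0^T\mathbb E|Y(t)|^p\,dt\Big)^{1/p}.$$
It is invariant under time shifts and satisfies Hölder's inequality. The limit $T\to\infty$ is always taken at fixed $d$.

**Theorem 2.** *For every $p\ge1$ there is $d_p$ such that, for all $d\ge d_p$ and all $x\in\mathbb Z^d$,*
$$\big\|\,h(x,t)-H(0,t)+vA_x(t)\,\big\|_p\le(1+|x|_\infty)\,d^{-1/(9p)}\,v .$$

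At $x=0$, this says that $\delta h/v$ is asymptotically exponential in every moment. Let $w^2(\ell,t)$ and $w_H^2(\ell,t)$ be the mean spatial variances of $h$ and $H$ over a box of side $\ell$.

**Corollary.** *For large $d$ and $2\le\ell\le d^{1/18}$,*
$$\|I-v^2\|_1\le3d^{-1/18}v^2,\qquad \|\langle(\delta h)^2\rangle_c-v^2\|_1\le3d^{-1/18}v^2,$$
$$\|w^2(\ell,t)-v^2\|_1\le4\ell d^{-1/18}v^2,\qquad \|w_H^2(\ell,t)\|_1\le4\ell^2d^{-1/9}v^2 .$$

*Proof.* Take $p=2$. The mean and the standard deviation of $\delta h$ differ from $v$ by at most the root mean square of $\delta h-vA_0$. With Eq. (10), this gives the first line.

The local width is a seminorm of the profile that vanishes on constants. For the profile $-vA_x$, its square is $v^2(1-\ell^{-d})$, which gives the third bound. For the fourth, apply Theorem 2 to both terms of
$$H(x)-H(0)=[h(x)-H(0)+vA_x]+[\delta h(x)-vA_x]. \qquad∎$$

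Thus Eq. (1) holds asymptotically for $I$ and for the local width, while the surface $H$ is locally flat on the scale $v$. The next two subsections prove Theorem 2.

### B. Large increments

**Proposition.** *For every $N$ and all sufficiently large $d$, uniformly in $r\ge L^{30}$ and $T>0$,*
$$\frac1T\int_0^T\mathbb P\big[H(0,t)-H(0,t-r/2)>3v_*r\big]\,dt\le r^{-N}. \tag{11}$$

Fix a chain that maximizes Eq. (3) from $(0,t)$ with $s=t$, and call it the geodesic. Each of its initial segments also maximizes Eq. (3). Let $\kappa_t(R)$ be the weight of its initial segment of duration $R$, divided by $R$.

We show that $\kappa_t$ is close to $v_*$ at a very large scale, and then transfer this to smaller scales. The transfer follows Newman's straightness argument [14], with Lemma 2 replacing his curvature assumption. Each change of scale loses a fixed amount, so the scales must decrease quickly.

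**Lemma 7.** *Let $R\le t$ and $r=R/n\ge L^{30}$, with $n$ an integer. Suppose that $n=2$, or that $R\ge d^4$ and $2\le n\le R^{1/4}$. Except with probability $e^{-R^{1/4}}$,*
$$\kappa_t(r)\ge\kappa_t(R)-CL^{-3/2}v_* .$$

*Proof.* In both cases $R^{2/3}\le\epsilon r$. Cut the initial segment into $n$ pieces of duration $r$, with outcomes $y_1,\dots,y_n$ and sum $y$. Outside the stated probability, the following hold:

1. $\tau(y+(1,0))>R-R^{2/3}$.
2. $\mu(y_j)\le(1+\epsilon)r$ for every $j$.
3. If $n>2$, each run of consecutive pieces, of total duration $s$, has an outcome with $\tau\le s+R^{2/3}$.

The first follows from Lemma 6, since otherwise the geodesic could be improved by one unit. For the others, Lemma 1 confines the segment to $e^{Cd\ln R}$ possible sites and outcomes. At each starting site and cutting time, Lemma 1 bounds the failure of the second by $e^{-d\epsilon r}$. For each outcome, Lemma 3 bounds the failure of the third by $e^{-R^{1/3}/4}$. Both bounds survive the union, the last because $R\ge d^4$.

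If $y_1$ has at least the average weight, we are done. Otherwise some later $y_j$ does. Removing these two pieces leaves at most two runs, of total duration $R-2r$. Subadditivity gives
$$\tau\big(y_1+y_j+(1,0)\big)>2r-3R^{2/3}\ge2r-3\epsilon r .$$
By Lemma 5, $\mu(y_1+y_j)\ge2(1-4\epsilon)r$. Now apply Lemma 2 with $\gamma=4\epsilon$. ∎

**Lemma 8.** *If $R\ge d^{40}$ and $T\ge R^2$, then*
$$\frac1T\int_R^T\mathbb P[\kappa_t(R)<0.995v_*]\,dt\le CR^{-1/20}.$$

*Proof.* We first compare $\tau$ with the true velocity, in the manner of Alexander [15]. Let $k_R$ be the largest $k$ such that $\tau(k,z)\le R+R^{2/3}$ for some $z$. Put $\vartheta=R^{-0.9}$, and let $Z=\sum e^{\vartheta k}$, summed over the distinct outcomes of chains of duration $R$ from a given point.

If $U$ is the largest value of $\mu$ among these outcomes, then $Z\le e^{Cd\ln(2+U)+\vartheta v_*U}$. By Lemma 1, the event $U>2R$ contributes at most one to $\mathbb EZ$. The event that $U\le2R$ and some outcome has $k>k_R$ has probability at most $e^{-R^{1/4}}$, by Lemma 3 and a union bound. It also contributes at most one. Hence $\mathbb EZ\le e^{Cd\ln R+\vartheta k_R}$.

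Cutting chains into independent time slabs gives $\mathbb Ee^{\vartheta(H(0,nR)-1)}\le(\mathbb EZ)^n$. Jensen's inequality and $n\to\infty$ yield
$$k_R\ge vR-R^{0.95}.$$

By reflection and subadditivity, $\tau(2k_R,0)\le2R+2R^{2/3}$. Put
$$R'=2R+4R^{2/3},\qquad D_t=H(0,t+R')-H(0,t),\qquad B=2vR-2R^{0.95}.$$
Lemma 6 gives $D_t\ge B$ except with probability $e^{-R^{1/3}/2}$, and always $D_t\ge0$. Since $u(t)\le1+vt$ and $T\ge R^2$, the average of $\mathbb ED_t$ over $[0,T]$ is at most $vR'+10v$. Consequently
$$\frac1T\int_0^T\mathbb E(D_t-B)_+\,dt\le CR^{0.95}. \tag{12}$$

Suppose that the initial segment of duration $R$ has outcome $y=(k,z)$ with $k<0.995v_*R$. By Lemma 1, we may assume $\mu(y)\le(1+\epsilon)R$. Lemma 2 with $\gamma=L^{-2}$ forces
$$\mu\big(y+(v_*R,0)\big)\le2(1-L^{-2})R .$$
With $k'=\lfloor(2+L^{-2})v_*R\rfloor$, it follows that $\mu(k+k',z)\le(3-L^{-2})R$.

Apply Lemma 6 from $(0,t+R')$ with duration $R+R'\ge3R$. It gives
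$$H(0,t+R')\ge k+k'+H(z,t-R)=H(0,t)+k'.$$
Thus $D_t-B\ge R$, outside exceptional events of total probability at most $e^{-R^{1/4}}$. Equation (12) completes the proof. ∎

*Proof of the Proposition.* Times $t<r$ are covered by Eq. (5). Put $M=40(N+1)$ and $R=(dr)^M$. We choose a starting scale at which $\kappa_t\ge0.995v_*$.

- For $r\le t\le R^2$, start at scale $t$. Lemma 6 with $z=0$ gives the bound except with probability $e^{-r^{1/3}/2}$.
- For $t>R^2$, which occurs only if $T>R^2$, start at scale $R$ and use Lemma 8.

Apply Lemma 7 repeatedly, each time with the largest allowed $n$ that keeps the scale at least $r$. This ends at a deterministic scale $r'\in[r,2r)$.

Above $d^4$, each step except possibly the last multiplies the logarithm of the scale by at most $4/5$. There are therefore at most $C\ln M$ such steps, and at most $6L$ steps below $d^4$. The total loss is $O(L^{-1/2})v_*$, so $\kappa_t(r')\ge0.99v_*$. The failure probabilities of these steps sum to at most $2e^{-r^{1/4}}$.

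Let $(k,z)$ be the outcome at scale $r'$, and put $\rho=(1+\epsilon)r'$. By Lemma 1, we may assume $\mu(k,z)\le\rho$. Then
$$\sum_iJ(z_i/\rho)\le2d-\varphi(0.98v_*)\le0.1d .$$
Since $J(4\xi)\le16J(\xi)$, this implies $\mu(0,z)\le\rho/4$. Lemma 6, applied from $(0,t-r'/2)$ with duration $r'/2$, now gives
$$H(0,t-r/2)\ge H(0,t-r'/2)\ge H(z,t-r')=H(0,t)-k .$$
Finally, $k\le v_*\rho\le3v_*r$. For large $d$, the exceptional probabilities total at most $r^{-N}$. ∎

If $\delta h(0,t)>3v_*r$, then either $A_0\ge r/2$ or the event in Eq. (11) occurs. Also, by Eq. (9), $H(0,t)\ge H(x,t-r/2)$ except with probability $d\,2^{|x|_\infty}e^{-r/4}$, and the same holds with $0$ and $x$ exchanged. Integrating these tails gives, for each $p$ and large $d$,
$$\|\delta h\|_p\le C_pL^{30}v_*,\qquad\|H(x,t)-H(0,t)\|_p\le C_p(L^{30}+|x|_\infty)v_*. \tag{13}$$

### C. The local profile

We now prove a sharper estimate in the first moment. Take $m=\lfloor d^{1/4}\rfloor$, $s=s_m$ and $\gamma=\epsilon_m\le CL^2d^{-1/8}$. Lemma 4 and superadditivity give $(1-2\gamma)v_*\le v\le v_*$. Define
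$$\phi_T(x)=\frac1T\int_0^T\mathbb E|H(x,t)-H(0,t)|\,dt .$$
This function is subadditive and invariant under signed permutations.

Choose two chains of duration $s'$ from $(0,t)$, using only the rings in that time slab and auxiliary randomness. By Eq. (3),
$$H(0,t)\ge\min(W,W')+\max\{H(X,t-s'),\,H(X',t-s')\}.$$
The earlier surface is independent of the chains. Taking means and averaging over time gives
$$\limsup_{T\to\infty}\tfrac12\mathbb E\,\phi_T(X-X')\le vs'-\mathbb E\min(W,W'). \tag{14}$$
This is the argument of Dekking and Host [16]; compare also Ref. [8].

First take $s'=1/d$. Let one chain be empty, and let the other make the first available lateral step, if any. Equation (14) gives $\limsup_T\phi_T(e_1)\le3v/d\le\gamma vs$.

Next take $s'=(1+\gamma)s$. Wait at most $\gamma s$ for a first split, and apply Lemma 4 with $b=0$ to both offspring. Choose uniformly among the good walkers in each family, and use empty chains if anything fails. The right-hand side of Eq. (14) is at most $C\gamma vs$.

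Given the split, the two subsequent displacements are independent and invariant under permutations of the other coordinates. Their supports meet with probability at most $Cm^2/d$. So, with probability at least $1/2$, the vector $X-X'$ has entries in $\{0,\pm1\}$, with between $m$ and $d/2$ of them nonzero. For each large $T$, some such vector $z$ therefore satisfies $\phi_T(z)\le C\gamma vs$.

Move $j\le m$ of the nonzero entries of $z$ to empty positions, and subtract the result from $z$. By symmetry, every vector in $\{0,\pm1\}^d$ with exactly $2j$ nonzero entries has $\phi_T\le2\phi_T(z)$. Subadditivity gives
$$\limsup_T\phi_T(x)\le C\gamma vs\,(1+|x|_1/m),\qquad x\in\{0,\pm1\}^d. \tag{15}$$
A general $x$ is a sum of $|x|_\infty$ such vectors, so
$$\|H(x,t)-H(0,t)\|_1\le C\gamma v|x|_\infty. \tag{16}$$

For the time direction, put $G_t=H(0,t)-H(0,t-s)-vs$. One chain from Lemma 4, taken empty on failure, gives
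$$G_t\ge W-vs-|H(X,t-s)-H(0,t-s)| .$$
By Eq. (15), the negative part of $G_t$ has seminorm at most $C\gamma vs$. The time average of $\mathbb EG_t$ tends to zero, so $\|G\|_1\le C\gamma vs$.

On the event $A_0\le L^2$, Eq. (2) and the monotonicity of $H$ in time give
$$|\delta h-vA_0|\le vs+\sum_{0\le j\le L^2/s}|G_{t-js}| .$$
The event $A_0>L^2$ has probability $e^{-L^2}$, and its contribution is negligible by Eq. (13) and the Cauchy-Schwarz inequality. Hence
$$\|\delta h-vA_0\|_1\le C\gamma L^2v. \tag{17}$$

*Proof of Theorem 2.* Write
$$Y=h(x,t)-H(0,t)+vA_x=[H(x,t)-H(0,t)]-[\delta h(x,t)-vA_x].$$
Equations (16), (17) and (13) give
$$\|Y\|_1\le CL^4d^{-1/8}(1+|x|_\infty)v,\qquad\|Y\|_{20p}\le C_pL^{30}(1+|x|_\infty)v .$$
Hölder interpolation puts a weight of at least $19/(20p)$ on the first bound. Since $19/160>1/9$, the theorem follows for large $d$. ∎

### D. Height distribution

The same exponential law governs the global height distribution over a long initial period.

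**Theorem 3.** *As $d\to\infty$, uniformly in $t\le d^{1/9}$, every moment of $[h(0,t)-vt]/v$ differs by $o(1)$ from that of $-\min(A,t)$. If also $t\to\infty$, then $w(t)/v\to1$, the skewness tends to $-2$, and the kurtosis $\langle h^4\rangle_c/\langle h^2\rangle_c^2$ tends to $6$.*

*Proof.* Equation (5) bounds $H(0,t)$ from above. For a lower bound, concatenate $\lfloor t/s\rfloor$ independent blocks from Lemma 4. The number of failed blocks is binomial with mean at most $\gamma t/s$. Thus
$$\big(\mathbb E|H(0,t)-vt|^p\big)^{1/p}\le C_p(1+vs+\gamma vt)=o(v).$$
Finally, $h(0,t)$ has the law of $H(0,t-A)$. ∎

This plateau accounts, in high dimensions, for a nearly vanishing effective growth exponent of the kind seen in the uncorrected 4+1 data of Ref. [5].

Higher cumulants follow from the same identity in law. In every dimension, the cumulant generating functions of $h$ and $H$ satisfy
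$$K_H=K_h+\ln(1+\partial_tK_h). \tag{18}$$
Suppose that $\partial_t\langle h\rangle\to v$ and $\partial_t\langle h^j\rangle_c\to0$ for $2\le j\le n$, as KPZ scaling predicts when $n\beta<1$. Then
$$\langle h^n\rangle_c-\langle H^n\rangle_c\to(n-1)!\,(-v)^n .$$
By Theorem 2, $\langle(\delta h)^n\rangle_c=(n-1)!\,v^n[1+o(1)]$ in the long-time average for large $d$. Under this supposition, Eq. (1) extends to the $n$th cumulant with the sign $(-1)^n$.

## IV. Conclusions

In high dimensions, a BD column lies below a locally flat surface by the velocity times its age, up to an error that is small in every moment. The squared local width, the variance of the increments and the term $I$ are therefore all asymptotic to $v^2$. This derives the relation observed in Refs. [4,5] and identifies its value. The proof also bounds the long-time average of any given moment of the increments, once $d$ is large enough.

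Theorem 1 holds in every dimension, including those simulated. Theorem 2 concerns time averages, and its threshold $d_p$ is large and has not been computed, so it gives no error bound for $d=3$ or $4$.

We have not proved the KPZ expansion of the global width or determined its exponents. If that expansion holds with $\beta<1/2$ and the growth rate converges, Theorem 1 shows that its constant term is $v^2$ plus the corresponding constant for $H$. We have shown that $H$ is flat on the scale $v$ in finite windows and during the initial plateau, but we have not bounded that remaining constant.
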